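\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}

\title{Improved Upper and Lower Bounds for Range Weighted\\
Longest Increasing Subsequence Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We reduce the space for range weighted longest increasing subsequence (LIS) queries from $O(n\log^2 n)$ to $O(n\log n)$.
The structure is deterministic and keeps $O(n\log^2 n)$ preprocessing time, $O(\log n)$ value queries, and $O(k+\log n)$ reporting of $k$ elements.
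With $O(n\log^{1+\eps}n)$ space, the query bounds drop to $O(\log n/\log\log n)$ and $O(k+\log n/\log\log n)$.
The first of these is optimal in the cell-probe model.
Weights are only added and compared, except for one subtraction at the end of a value query.
If subtraction is forbidden altogether, we determine the cost of polylogarithmic query time: $\Theta(n\log^2 n)$ preprocessing time and $\Theta(n\log n)$ space, in expectation.
\end{abstract}

\section{Introduction}

The input is a sequence $a_0,\dots,a_{n-1}$ in which position $i$ carries a real weight $w_i>0$.
In the \emph{range weighted LIS} problem, we preprocess it for queries on index intervals $[l,r)$.
A \emph{value query} returns the largest weight of a strictly increasing subsequence inside the interval.
A \emph{reporting query} lists the $k$ elements of a subsequence of that weight.

For unit weights, Tiskin~\cite{Tis15} supports value queries after $O(n\log^2 n)$ preprocessing, and Gawrychowski, Gorbachev, and Kociumaka~\cite{GGK25} add reporting.
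The weighted case was posed in~\cite{GGK25,KR24}.
Korogi~\cite{Kor26} solved it with $O(n\log^2 n)$ preprocessing time and space, $O(\log n)$ value queries, and $O(k+\log n)$ reporting.
Koo and Moschetti~\cite{KM26} then reached the same preprocessing and value-query times for a more general problem on red and blue points.
Di Gravina and Di Gregorio~\cite{GG26} use Korogi's structure for two-dimensional and colored queries.
We know of no earlier improvement to Korogi's bounds for arbitrary weights.

\subsection{Our results}

We improve the space and both query times.

\begin{theorem}
\label{thm:main}
For every $B\in[2,n]$, range weighted LIS has a deterministic data structure with $O(\log_B n)$ value-query time and $O(k+\log_B n)$ reporting time.
It is built in $O(n\log^2 n+Bn\log n)$ time and uses $O(Bn\log n)$ space, including preprocessing workspace.
\end{theorem}

We use a RAM with $O(\log n)$-bit words and separate cells for real weights.
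As in~\cite{Kor26}, adding weights and comparing weights or input values take constant time.
Preprocessing and reporting need no other operation on weights.
A value query computes two sums and returns their difference.
Table~\ref{tab:comparison} lists three choices of $B$.

\begin{table}[t]
\centering\small
\setlength{\tabcolsep}{4pt}
\caption{Asymptotic bounds for positive real weights, with $0<\eps<1$ fixed.
The space shown for~\cite{KM26} is the bound implied by its preprocessing time.}
\label{tab:comparison}
\vspace{3mm}
\begin{tabular}{@{}lcccc@{}}
\toprule
Result & Preprocessing & Space & Value query & Reporting\\
\midrule
Korogi~\cite{Kor26} & $n\log^2 n$ & $n\log^2 n$ & $\log n$ & $k+\log n$\\
Koo, Moschetti~\cite{KM26} & $n\log^2 n$ & $n\log^2 n$ & $\log n$ & $k\log^2 n$\\
Theorem~\ref{thm:main}, $B=2$ & $n\log^2 n$ & $n\log n$ & $\log n$ & $k+\log n$\\
Theorem~\ref{thm:main}, $B=\log^\eps n$ & $n\log^2 n$ & $n\log^{1+\eps}n$ & $\frac{\log n}{\log\log n}$ & $k+\frac{\log n}{\log\log n}$\\
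Theorem~\ref{thm:main}, $B=n^{\eps/2}$ & $n^{1+\eps}$ & $n^{1+\eps}$ & $1$ & $k+1$\\
\bottomrule
\end{tabular}
\end{table}

The value-query time is optimal for its space whenever $B\geq\log^\eps n$.

\begin{theorem}
\label{thm:probe}
A data structure with $S\geq n$ cells of $O(\log n)$ bits needs
$\Omega\bigl(\log n/\log\frac{S\log n}{n}\bigr)$ probes for a value query, even if the weights are integers bounded by $n^{O(1)}$.
\end{theorem}

Theorem~\ref{thm:main} leaves the preprocessing time unchanged, and the natural target is $O(n\log n)$.
We show that this is impossible in the model of~\cite{Kor26}.
Call a static data structure \emph{subtraction-free} if every real number that it stores, computes, or returns is zero, an input weight, or the sum of two earlier such numbers.
Comparisons and integer computations are unrestricted.

\begin{theorem}
\label{thm:additive}
Fix $0<\eps<1/2$.
\begin{enumerate}
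\item[(a)] Every subtraction-free structure with at most $n^{1/2-\eps}$ additions per value query performs $\Omega(n\log^2 n)$ additions in preprocessing and stores $\Omega(n\log n)$ numbers on some input.
This also holds for the expected costs of Las Vegas structures.
\item[(b)] There is a subtraction-free Las Vegas structure with $O(n\log^2 n)$ preprocessing time, $O(n\log n)$ space, and $O(\log^2 n)$ value-query time, all in expectation.
\end{enumerate}
\end{theorem}

Part~(a) does not cover structures that subtract, including that of Theorem~\ref{thm:main}.
We leave open whether subtraction permits faster preprocessing, and whether the query time in part~(b) can be $O(\log n)$.

\paragraph{Unit weights.}
Here $O(\log n/\log\log n)$ value queries were already known from Tiskin's work; see~\cite[Theorem~8]{KS21}.
The contribution of Theorem~\ref{thm:main} in this case concerns reporting.

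\subsection{Overview}

The merges in Korogi's algorithm form an acyclic graph with $N=O(n\log n)$ nodes.
For each left boundary $l$, the optimal choices form a forest in this graph, with one leaf designated for each right boundary.
As $l$ grows, the forest changes $O(N)$ times, much like the tree in Klein's multiple-source shortest-path algorithm~\cite{Kle05}.
A persistent dynamic tree would spend $O(\log n)$ space on each change.
We spend $O(1)$.

The right boundaries whose optimal paths use a given node form an interval, and this interval only moves left.
We assign the node to the boundary in the interval that is divisible by the largest power of two.
This is the path decomposition of Schieber and Vishkin~\cite{SV88}.
Our main observation is that it changes only $O(N)$ times over all $l$.
As a result, $O(N)$ records express every answer as an edit of the answer for a coarser right boundary.
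A query composes these edits, located by fractional cascading~\cite{CG86}.

For the preprocessing lower bound, we make optimal subsequences behave like digital straight lines.
Summing along all lines of an $n$-pixel image takes $\Omega(n\log n)$ additions, as Khanipov~\cite{Kha18} showed for the Hough transform.
We build one weighted permutation that contains $\Omega(\log n)$ such line systems on the same $n$ points.

\section{The envelope graph}
\label{sec:graph}

Intervals of indices consist of integers, and logarithms are binary unless a base is shown.
After rank reduction~\cite[Section~2]{Kor26}, $a$ is a permutation of $[0,n)$.
Let $F(l,r)$ be the optimal weight for $[l,r)$, with $F(l,r)=0$ for $l\geq r$.
For a set $E$ of positions, the \emph{envelope} $H_E(l)$ is the largest weight of an increasing subsequence that starts at or after $l$ and ends in $E$, or zero if there is none.

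\begin{lemma}[{\cite[Lemma~3.2]{Kor26}}]
\label{lem:crossing}
If $a_p<a_q$ for all $p\in L$ and $q\in R$, then the set of $l$ with $H_L(l)<H_R(l)$ is a prefix of $[0,n)$.
\end{lemma}

We also use the standard Monge inequality
\begin{equation}
\label{eq:monge}
F(l,r')+F(l',r)\leq F(l,r)+F(l',r')\qquad(l\leq l'\leq r\leq r').
\end{equation}
It holds for all positive weights, because optimal paths for the two terms on the left meet in the planar alignment grid and can be exchanged there; see~\cite[Fact~B.7]{GGK25} and~\cite[Section~3]{Kor26}.

Identify \emph{element} $i$ with the point $(i,a_i)$.
For $r\in[1,n]$, add a \emph{terminal} $r$ of weight zero at $(r-\frac12,\,2n-r)$.
Write $(x_q,y_q)$ for the coordinates of a point $q$, and $p\prec q$ if $x_p<x_q$ and $y_p<y_q$.
Terminals are maximal in this order, and terminal $r$ is preceded exactly by the elements in $[0,r)$.

The nodes of the \emph{envelope graph} are the elements, the terminals, and \emph{gates}.
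Edges lead from a node to its \emph{inputs}.
Element $i$ has the endpoint set $\{i\}$.
A gate has a low and a high input, with all values in the low endpoint set smaller than those in the high one.
Its endpoint set is their union.
Write $H_u$ for the envelope of the endpoint set of $u$, and put $H_r(l)=F(l,r)$ for a terminal $r$.

We build the graph by following~\cite[Section~5]{Kor26} without evaluating any envelope.
Keep a segment tree on the values.
Each segment holds a node whose endpoint set consists of the processed elements with values in that segment, if there are any.
Process the points from left to right.
For a point $q$, split the values smaller than $y_q$ into $O(\log n)$ maximal segments and combine their nodes in increasing order with new gates.
The result, if any, is the only input of $q$.
If $q$ is an element, store it at its leaf and give each ancestor a new gate on the nodes of its two children.
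When only one child holds a node, the ancestor holds that same node.
The graph has $N=O(n\log n)$ nodes and at most $2N$ edges.

For an element or gate $u$, let $U_u$ be the set of points $q\neq u$ with a path to $u$ whose interior nodes are gates.
This path is unique, since the inputs of a gate have disjoint nonempty endpoint sets.
For an element $p$, we have $U_p=\{q\mid p\prec q\}$.
Hence paths from terminal $r$ to elements correspond bijectively to nonempty increasing subsequences of $[0,r)$.

\begin{lemma}
\label{lem:users}
Each $U_u$ consists of all points in some axis-parallel rectangle.
\end{lemma}
\begin{proof}
For an element, take a quadrant.
A gate created to form the input of $q$ has $U_u=\{q\}$.
A gate created for a segment $I$ has $q\in U_u$ exactly when $I$ holds it while $q$ is processed and $y_q>\max I$.
The first condition restricts $x_q$ to an interval.
\end{proof}

We refer to the left boundary $l\in[0,n]$ as \emph{time}.
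Define a forest $T_l$ on the nodes.
The parent of a node is its input $v$ with the largest $H_v(l)$, with ties resolved in favour of the low input.
A node with no input of positive value is a root.
We picture roots at the top.
Give element $i$ the weight $w_i$ if $i\geq l$, and give all other nodes weight zero.
Then $H_u(l)$ is the weight of the path from $u$ to its root.
Elements before $l$ are isolated.

Let $\Pi(l,r)$ be the path from terminal $r$ to its root.
Its elements, read from the top, form an optimal subsequence $C(l,r)$ for $[l,r)$.
Let $C(l,0)$ be empty.
A \emph{switch} is a change of parent between consecutive times.

\begin{lemma}
\label{lem:switches}
Each node switches at most twice and never returns to an earlier parent.
All switches can be computed in $O(N\log n)$ time and $O(N)$ space.
\end{lemma}
\begin{proof}
Call the parent and weight of a node its \emph{state}.
By Lemma~\ref{lem:crossing}, a gate first chooses its high input, then its low input, and then none; any phase may be empty.
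An element loses its parent and then its weight.
A terminal only loses its parent.
Thus states change at most twice and never recur.

We bisect time and contract fixed choices, in the manner of Das et al.~\cite{DKPW22}.
A node is \emph{active} in $[l_0,l_1]$ if its states at $l_0$ and $l_1$ differ.
Other nodes keep their state throughout the interval.
For each input $v$ of an active node, store the first active node $v^*$ on the path from $v$ to its root, and the weight $\omega$ of the nodes before $v^*$.
Then $H_v=\omega+H_{v^*}$ on $[l_0,l_1]$, where the last term is zero if there is no such node.

One pass over the active nodes in topological order gives their values and states at the midpoint.
A further pass for each half finds its active nodes and extends the pairs $(v^*,\omega)$ past nodes that have become inactive.
Start with $[0,n]$, evaluating both ends directly, and stop when $l_1=l_0+1$.
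Each node is active in at most two intervals per level.
Processing one level at a time gives the bounds.
\end{proof}

\section{Sliding windows}
\label{sec:windows}

For the proofs in this section only, replace $w_i$ by $w_i-\delta2^{a_i}$ for a sufficiently small $\delta>0$.
Distinct sets of elements now have distinct weights.
The forests $T_l$ do not change.
Indeed, at a tied gate, a subsequence ending in the low set has a smaller sum $\sum 2^{a_i}$ than any subsequence ending in the high set.
Thus $C(l,r)$ is the unique optimum.

Let $S$ be a set of points.
For every point that ends some $\prec$-chain starting in $S$, take the heaviest such chain.
These chains form the \emph{chain forest} of $S$, in which the parent of a point is its predecessor on its chain.
Two points are \emph{siblings} if they have the same parent or are both roots.

\begin{lemma}
\label{lem:order}
Let $q,q'$ be siblings with $x_q<x_{q'}$.
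Then $y_q>y_{q'}$, and every terminal in the subtree of $q$ is smaller than every terminal in the subtree of $q'$.
\end{lemma}
\begin{proof}
Among the forest points that precede a point $z$, the parent of $z$ is the one with the heaviest chain; $z$ is a root only if there are none.
If $q\prec q'$, then $q'$ is not a root, and $q$ would be a better parent for $q'$ than their common parent.
Hence $y_q>y_{q'}$.

Suppose that the subtrees of $q$ and $q'$ contain terminals $r$ and $r'$, respectively, with $r'<r$.
Draw the chains from $q$ to $r$ and from $q'$ to $r'$ with straight segments.
They are graphs of increasing functions $f$ and $g$, both defined between $x_{q'}$ and $x_{r'}$.
We have
\[
f(x_{q'})\geq y_q>y_{q'}=g(x_{q'}),\qquad
f(x_{r'})\leq y_r<y_{r'}=g(x_{r'}).
\]
Thus $f(x)=g(x)$ for some $x$ with $x_{q'}<x<x_{r'}$.
Take the segments $pz$ and $p'z'$ of the two chains with $x_p\leq x<x_z$ and $x_{p'}\leq x<x_{z'}$.
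Both $p$ and $p'$ precede both $z$ and $z'$.
The description of parents gives $p=p'$, although the subtrees are disjoint.
\end{proof}

The \emph{window} of a node $u$ is $W_l(u)\coloneqq\{r\mid u\in\Pi(l,r)\}$.

\begin{lemma}
\label{lem:windows}
The following hold for every node $u$.
\begin{enumerate}
\item[(a)] $W_l(u)$ is an interval, possibly empty.
\item[(b)] For fixed $r$, the part of $\Pi(l,r)$ from $r$ to $u$ is the same for all $l$ with $r\in W_l(u)$.
\item[(c)] If $l<l'$, $r<r'$, $r\in W_l(u)$, and $r'\in W_{l'}(u)$, then both windows contain $r$ and $r'$.
\item[(d)] Let $r_1\geq r_2\geq r_3$ belong to windows of $u$, possibly at different times.
If the paths from $r_1$ and $r_3$ enter $u$ from the same node $v$, then so does the path from $r_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The window of a terminal is the terminal itself, so assume that $u$ is an element or a gate.

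(a) Removing the gates from the paths $\Pi(l,r)$ with $r>l$ gives chains of the chain forest of the elements in $[l,n)$.
By Lemma~\ref{lem:order}, a depth-first traversal that takes siblings from left to right lists the terminals $l+1,\dots,n$ in order.
This proves the claim for elements.
For a gate $u$ with a nonempty window, let $p$ be its nearest element ancestor in $T_l$.
Then $W_l(u)$ consists of the terminals under those children of $p$ in the chain forest that belong to $U_u$.
These children are consecutive by Lemmas~\ref{lem:users} and~\ref{lem:order}.

(b) Any chain from $U_u$ to $r$ gives a path from $r$ to $u$ and could replace this part of $\Pi(l,r)$.
So the part corresponds to the heaviest such chain, which does not depend on $l$.

(c) Exchange $\Pi(l,r)$ and $\Pi(l',r')$ at $u$.
This gives nonempty feasible subsequences for $[l,r')$ and $[l',r)$, of total weight $F(l,r)+F(l',r')$.
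In particular, $l'<r$.
Both are optimal by~\eqref{eq:monge}.
By uniqueness, their paths are $\Pi(l,r')$ and $\Pi(l',r)$, and both contain $u$.

(d) Let $q_i$ be the last point before $u$ on the path from $r_i$.
By the proof of~(b), $q_i$ is the root of the tree containing $r_i$ in the chain forest of $U_u$.
By Lemma~\ref{lem:order}, $q_2$ lies weakly between $q_1$ and $q_3$ in both coordinates.
If $v$ is a point, then $q_1=q_3=v$, so $q_2=v$.
Otherwise $q_1,q_3\in U_v$, and Lemma~\ref{lem:users} gives $q_2\in U_v$.
The unique path through gates from $q_2$ to $u$ therefore enters from $v$.
\end{proof}

\section{Branch representations}
\label{sec:branches}

\subsection{Owners and branches}

Let $2^{\nu(r)}$ be the largest power of two dividing $r$, and put $r^\pm\coloneqq r\pm2^{\nu(r)}$.
These are the nearest multiples of $2^{\nu(r)+1}$ on either side of $r$.
Every nonempty interval of terminals has a unique member maximizing $\nu$.

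A node is \emph{live} if its window is nonempty.
The \emph{owner} $o_l(u)$ of a live node is the member of $W_l(u)$ maximizing $\nu$.
Over the times when $u$ is live,
\begin{equation}
\label{eq:owner}
o_l(u)\text{ is nonincreasing in }l.
\end{equation}
Otherwise Lemma~\ref{lem:windows}(c) would put two different owners in both windows.

Windows grow towards the root.
Hence the nodes owned by $r$ form an initial part of $\Pi(l,r)$, called the \emph{branch} of $r$.
The next node of the path, if there is one, is the \emph{attachment} of $r$.
Its window contains $r$ and a terminal with larger $\nu$.
By Lemma~\ref{lem:windows}(a), it contains $r^-$ or $r^+$.
An edge inside a branch is \emph{heavy}.
Every live node other than a terminal has exactly one heavy edge to a child.

\subsection{Maintaining the branches}

We sweep $l$ upwards and keep $T_l$ in link-cut trees~\cite{ST83} and Euler-tour trees~\cite{HK99}.
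The former give the weight and number of the elements on a path, using only additions of weights.
The latter give the smallest and largest terminal in a subtree, and thus the window and owner of a node.
Each operation takes $O(\log n)$ amortized time.

Separately, we mark some edges of $T_l$ as \emph{solid}.
The invariant is that all heavy edges are solid and each node has at most one solid edge to a child.
The maximal solid path through a terminal is then exactly its branch.
Solid edges between nodes that are not live are left in place.
Each solid path is stored in a balanced search tree supporting split and join.
At time zero, the solid edges are the heavy edges.
Algorithm~\ref{alg:advance} performs one step.

\begin{algorithm}[t]
\caption{Updating the solid edges from time $l$ to time $l+1$.}
\label{alg:advance}
\begin{algorithmic}[1]
\State Apply all switches; the removed edges cut the old solid paths into \emph{pieces}
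\State $Q\gets$ the top nodes of all pieces of those old solid paths that contain a switched node
\While{$Q\neq\emptyset$}
  \State Remove a node $z$ from $Q$
  \If{$z$ is live}
    \State $r\gets o_{l+1}(z)$ \Comment{$r$ is \emph{visited}}
    \While{the top $v$ of the solid path through $r$ has a parent $u$ owned by $r$}
      \If{$u$ has a solid edge to a child $v'$}
        \State Unmark that edge and add $v'$ to $Q$
      \EndIf
      \State Make the edge $vu$ solid
    \EndWhile
  \EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:advance}
Algorithm~\ref{alg:advance} restores the invariant and visits every terminal whose branch or attachment changes.
The whole sweep makes $O(N)$ visits and $O(N)$ changes of solid edges, in $O(N\log n)$ time.
\end{lemma}
\begin{proof}
The loop makes only heavy edges solid and never unmarks a heavy edge.
After a visit to $r$, its entire new branch is solid.
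Unchanged branches stay solid.
Thus the invariant follows from the assertion about visits.

Call a node \emph{settled} if, at time $l+1$, it is not live or its owner is visited.
Every node that enters $Q$ is settled.
Suppose that $u$ is settled and $v$ is its child in the same piece.
If $u$ is not live, neither is $v$.
If $vu$ is heavy, both have the same owner.
Otherwise $v$ enters $Q$ when the heavy edge at $u$ is made solid.
In each case $v$ is settled.
In particular, all nodes of an old solid path containing a switched node are settled.

Suppose that some unvisited terminal has a changed branch or attachment, and choose such a terminal $r$ with $\nu(r)$ largest.
The node $r$ is not settled.
So its old branch contains no switched node, forms one piece, and has no settled node.
If one of these nodes had a new owner $r'$, then $\nu(r')>\nu(r)$, and $r'$ would be visited by the choice of $r$.
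That would settle the node.
The only remaining change is that $r$ now owns its old attachment $t$.
The old owner of $t$ has larger $\nu$, so it has left the window of $t$.
Its old branch therefore contains a switched node.
Hence $t$ is settled and $r$ is visited, a contradiction.

For the bounds, we show that each edge becomes solid at most once.
An edge removed by a switch never returns, by Lemma~\ref{lem:switches}.
An edge $vu$ unmarked in the loop was heavy earlier, and another edge into $u$ is heavy now.
By~\eqref{eq:owner} and Lemma~\ref{lem:windows}(d), $vu$ is never heavy again.
Finally, $Q$ receives at most two nodes per switch and one per unmarked edge.
Each resulting operation takes $O(\log n)$ amortized time.
\end{proof}

\subsection{Records}

An \emph{edit} $(d,\Lambda)$ deletes the last $d$ entries of a sequence and then appends the sequence $\Lambda$.
A \emph{record} of terminal $r$ has an interval of times, called its \emph{lifetime}.
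It stores a \emph{reference} $\rho\in\{0,r^-,r^+\}$, an edit, and two weights $\Delta^+,\Delta^-$.
For all $l$ in the lifetime, the edit turns $C(l,\rho)$ into $C(l,r)$, and
\begin{equation}
\label{eq:record}
F(l,r)=F(l,\rho)+\Delta^+-\Delta^-.
\end{equation}
The sequence $\Lambda$ is given by its length and a constant-size \emph{handle}, from which its first $j\geq1$ entries can be listed in $O(j)$ time.

\begin{lemma}
\label{lem:records}
In $O(N\log n)$ time and $O(N)$ space, we can compute $O(N)$ records such that the lifetimes for each terminal partition $[0,n)$.
\end{lemma}
\begin{proof}
To start a record of $r$, let $\Lambda$ list the elements of its branch from the top, and let $\Delta^+$ be their weight.
If $r$ has no attachment, put $\rho=d=\Delta^-=0$.
If it has an attachment $t$, take $\rho=r^-$ when $r^-\in W_l(t)$, and $\rho=r^+$ otherwise.
Let $d$ and $\Delta^-$ be the number and weight of the elements strictly below $t$ on $\Pi(l,\rho)$.
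By Lemma~\ref{lem:windows}(b), the record stays valid while the branch and attachment are unchanged and $\rho$ remains in the window of $t$.

We start a record for every terminal at time zero.
After each step, we start one for every terminal that was visited or \emph{lost} its reference, meaning that $\rho$ left the window of $t$.
While the attachment is unchanged, $r^-$ cannot be lost, by Lemma~\ref{lem:windows}(c).
If $r^+$ is lost, the next reference is $r^-$.
So there is at most one loss between visits, and $O(N)$ records in total.

To detect losses, observe that $t$ is the first common node of $\Pi(l,r)$ and $\Pi(l,\rho)$.
By Lemma~\ref{lem:windows}(b), $\rho$ is lost exactly when the old window of some switched node contains $\rho$ but not $r$.
One end of that window then lies in $[r^-,r^+]$.
This leaves $O(\log n)$ candidates $r$ per switch, each tested in constant time.

For the handles, let every element point to the next element below it on its solid path.
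A change of a solid edge alters at most one pointer, found in $O(\log n)$ time in the balanced trees.
Each element has at most one incoming pointer.
Node copying~\cite{DSST89} makes a linked structure of bounded in-degree partially persistent, with $O(1)$ amortized time and space per change and $O(1)$ worst-case time per access step.
All versions thus occupy $O(N)$ space.
A handle consists of the current version number and the current copy of the top element of the branch.
\end{proof}

\section{Preprocessing and queries}
\label{sec:queries}

\subsection{Composing the records}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the switches and the records by Lemmas~\ref{lem:switches} and~\ref{lem:records}.
Put $b=\max\{1,\lfloor\frac12\log B\rfloor\}$ and $A=2^b$, so that $bA\leq B$.
A \emph{block} of level $j\geq0$ is an open interval $(cA^{j+1},(c+1)A^{j+1})$ that meets $[1,n]$, where $c$ is an integer.
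Stop at the first level with a block containing $[1,n]$.
The blocks form a tree of degree at most $A$ and height $O(\log_B n)$.
The \emph{members} of a level-$j$ block are its terminals $r$ with $\lfloor\nu(r)/b\rfloor=j$.
Each terminal is a member of exactly one block, and each block has fewer than $A$ members.

The \emph{catalog} of a block lists zero and the start times of its members' records.
The catalogs have total size $O(N)$.
For each catalog time and each member, follow references until reaching zero or an end of the block.
This uses at most $b$ records, since $\nu$ increases along nonzero references.
Store their composition.
Its weights are the sums of the $\Delta^+$ and of the $\Delta^-$.
For the edits, applying $(d_1,\Lambda_1)$ and then $(d_2,\Lambda_2)$ is the edit
\begin{equation}
\label{eq:compose}
\bigl(d_1+\max\{0,d_2-|\Lambda_1|\},\ \Lambda_1'\Lambda_2\bigr),
\end{equation}
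where $\Lambda_1'$ is the prefix of $\Lambda_1$ of length $\max\{0,|\Lambda_1|-d_2\}$.
A composed sequence is stored as its length and a list of at most $b$ nonempty prefixes, each given by a handle and a length.
This takes $O(bA)$ time and space per catalog entry.

Next apply fractional cascading.
From the leaves upwards, augment each catalog with every second entry of the augmented catalog of each child.
The total size at most doubles.
Each augmented entry points to its predecessors in the original catalog and in the augmented catalogs of all children.
A table gives the predecessor of every $l$ at the root.
Given the position of $l$ in a block, one pointer and $O(1)$ comparisons give its position in any child.
These structures take $O(AN)$ time and space.
The totals are $O(N\log n+BN)$ time and $O(BN)$ space.

For a query with $l<r$, descend to the block in which $r$ is a member, locating $l$ in every catalog on the way.
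Then follow composed records from $r$ until the reference is zero.
A nonzero reference is an end of the current block, and so is a member of a proper ancestor.
Hence there are $O(\log_B n)$ composed records, each found in constant time.
By~\eqref{eq:record}, the value is $\sum\Delta^+-\sum\Delta^-$.
This is the only subtraction of weights.

For reporting, scan these records in the same order with a counter $e$ of pending deletions, initially zero.
By~\eqref{eq:compose}, an edit $(d,\Lambda)$ contributes its first $\max\{0,|\Lambda|-e\}$ entries, after which $e$ becomes $d+\max\{0,e-|\Lambda|\}$.
Output the contributions in the reverse order of the records.
Every handle that is opened yields an element, so the time is $O(k+\log_B n)$.
\end{proof}

\subsection{Avoiding the subtraction}

\begin{proof}[Proof of Theorem~\ref{thm:additive}(b)]
Put $h=\lfloor\log n\rfloor+1$.
The path $\Pi(l,r)$ consists of the branch of $r$, whose weight is in its record, and upper parts of fewer than $h$ other branches.
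Each part starts at the attachment of the preceding branch.
It suffices to sum one such part in $O(h)$ expected time.

Regard each current record with an attachment as an \emph{item} placed at that node.
Keep the items of each branch in a skip list~\cite{Pug90}, ordered upwards, with ties broken by terminal.
Every item is on level zero.
Independently for each item, it reaches level $i$ with probability $2^{1-i}/h$, for $1\leq i\leq h$.
Label each forward pointer with the weight of the path between its two nodes, including the lower and excluding the upper.
The last item also stores the owner and the remaining weight to the top of the branch.

The usual finger search walks from any item to the last one.
It takes $O(h)$ expected steps on level zero and $O(1)$ on each other level, and adds the labels that it passes.
Make the skip lists persistent by node copying.
Finding the record of a terminal at time $l$, and the right copy of its item, takes two binary searches.
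A query therefore takes $O(h^2)$ expected time.

It remains to count changes during the sweep.
Maintain level zero on all solid paths.
It changes $O(1)$ times per record and per change of a solid edge.
The data at the last items change $O(1)$ times per record, since every changed branch starts a new record.
These contribute $O(N)$.

On positive levels, delete and reinsert an item whenever the owner of its node changes.
Items that keep their owner also keep their order and distances, by Lemma~\ref{lem:windows}(b).
During a record of $r$, every owner $o$ of the attachment satisfies $o^-<r<o^+$.
At most one $o$ does so for each value of $\nu(o)$, and owners do not recur by~\eqref{eq:owner}.
Thus each item is inserted at most $h$ times.
Its expected number of positive levels is at most $2/h$.
The expected number of changes is again $O(N)$.

To find the changes, store the items in the balanced trees of the solid paths, augmented with the maximum level.
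An item with a new owner lies on the branch of a visited terminal, above all old items that kept their owner.
So we scan the positive-level items of each such branch from the top, stopping at the first old item with an unchanged owner.
Each scanned item, neighbour on a given level, and label is found in $O(\log n)$ amortized time.
The expected costs are $O(N\log n)$ time and $O(N)$ space.
\end{proof}

\section{Lower bounds}
\label{sec:lower}

\subsection{Additions and stored sums}

Let $M=20$.
We may assume $n=M^m$, since other lengths are reached by appending unused elements.
Split the digits into the \emph{clusters} $K_1=[0,8)$, $K_2=[8,12)$, and $K_3=[12,20)$.
Let $\pi$ add $12$, $0$, and $-12$ on these clusters, respectively.
It is increasing within each cluster and reverses their order.
For every $d=(d_0,\dots,d_{m-1})\in[0,M)^m$, create an element with
\[
\text{position }\sum_j\pi(d_j)M^{m-1-j}
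\qquad\text{and}\qquad
\text{value }\sum_j d_jM^j.
\]

At \emph{scale} $j$, put $R=M^{m-1-j}$.
Divide the positions into $M^j$ \emph{columns} of width $MR$, and the values into $R$ \emph{rows} of height $n/R$.
Columns correspond to $(d_0,\dots,d_{j-1})$ and rows to $(d_{j+1},\dots,d_{m-1})$.
Each cell contains one element for each digit $d_j$.
Within a row, values are ordered first by $d_j$.
Within a column, positions are ordered first by $\pi(d_j)$.

Let $\tau(z)=1,-1,-1,1$ for $z\equiv0,1,2,3\pmod4$.
These are the first Prouhet--Thue--Morse signs.
For each cluster $K$,
\begin{equation}
\label{eq:prouhet}
\sum_{z\in K}\tau(z)=\sum_{z\in K}z\,\tau(z)=0.
\end{equation}
For a sufficiently small $\eta>0$, define
\[
c_j(d)\coloneqq\Bigl(\prod_{i>j}\tau(d_i)\Bigr)\sum_{i>j}d_iM^{j-i},
\qquad
w(d)\coloneqq1+\sum_{j\,:\,d_j\in K_2}\eta^{j+1}c_j(d).
\]
The number $c_j$ depends only on the row at scale $j$.
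Its absolute values are the distinct numbers $0,1/R,\dots,(R-1)/R$.
For $j<m-1$, exactly $R/2-1$ rows have $c_j>0$.

We use the $\Omega(\log n)$ scales with $n^{(1-\eps)/2}\leq R\leq\sqrt n/M$.
They have at least $MR$ columns.
For $0\leq X<M^j/2$ and $0\leq s<R/2$, the \emph{hard query} $(j,X,s)$ covers columns $X,\dots,X+R+s$.
There are $n/80$ hard queries per scale and $\Omega(n\log n)$ in total.
Let $Z_s$ be the set of the $s$ rows with the largest $c_j$.
Selecting the long steps of a line by a fixed order in this way follows Christ, P\'alv\"olgyi, and Stojakovi\'c~\cite{CPS12}.

\begin{lemma}
\label{lem:lines}
The hard query $(j,X,s)$ has a unique optimum, of length $16R+4s$.
It enters row $Y$ in column $X+Y+|Z_s\cap[0,Y)|$.
There it takes the entire clusters $K_1,K_2,K_3$ from three consecutive cells if $Y\in Z_s$, and $K_1,K_3$ from two consecutive cells otherwise.
\end{lemma}
\begin{proof}
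For small $\eta$, an optimum first maximizes its length, and then the coefficients of $\eta,\eta^2,\dots$ in turn.

Consider the elements of an increasing subsequence in one row.
Suppose that they meet $\kappa\geq1$ clusters and that their last column exceeds their first by $x$.
Their digits $d_j$ are nondecreasing.
Repeating a digit or changing the cluster requires a new column.
Hence $x\geq\kappa-1$, and there are at most $x-\kappa+1$ repetitions.
For $\kappa=1,2,3$, the number of elements is therefore at most $8+x$, $15+x$, and $18+x$, respectively.
Each is at most $12+4x$, with equality only for the two patterns in the statement.
An empty row also satisfies this bound strictly, with $x=0$.

The numbers $x$ sum to at most $R+s$ over all rows, so the length is at most $12R+4(R+s)$.
Equality requires that every row use one of the two patterns and that exactly $s$ rows use the longer one.
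It also requires that the first row start in column $X$, and each later row in the column where the previous one ends.
Every such choice is increasing, since $\pi(K_3)$ precedes $\pi(K_1)$.
Thus the longest subsequences correspond to the sets $Z$ of $s$ rows.

For $i<j$, the coefficient of $\eta^{i+1}$ in $w(d)$ has the form $\tau(d_j)(\alpha+\beta d_j)$ within a cell.
By~\eqref{eq:prouhet}, it sums to zero on every longest subsequence.
The coefficient of $\eta^{j+1}$ sums to $4\sum_{Y\in Z}c_j(Y)$, which is maximized only by $Z=Z_s$.
\end{proof}

Call these optima \emph{lines}.
Perturb the weights so that they are linearly independent over $\mathbb Q$ and the lines remain the unique optima.

\begin{lemma}
\label{lem:load}
For every set $P$ of at least $200$ elements, the sum of $|P|/|C|$ over all lines $C\supseteq P$ is $O(1)$.
\end{lemma}
\begin{proof}
Suppose that the line for $(j,X,s)$ contains $P$.
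Let the first and last elements of $P$ lie in rows $Y$ and $Y+\Delta$.
A line has at most $20$ elements per row, so $\Delta\geq|P|/20-1\geq|P|/40\geq5$.
By Lemma~\ref{lem:lines}, their columns differ by
\begin{equation}
\label{eq:span}
\Delta+|Z_s\cap[Y,Y+\Delta)|+\theta,\qquad|\theta|\leq2.
\end{equation}
Their positions thus differ by $\Theta(\Delta R)$ and their values by $\Theta(\Delta n/R)$.
The ratio determines $R$ up to a constant factor, leaving $O(1)$ scales.

Fix a scale.
We claim that only $O(R/|P|)$ values of $s$ are possible.
Take the largest $e$ with $2M^e\leq\Delta$, so that $M^e=\Omega(|P|)$.
If $e=0$, then $|P|=O(1)$ and the claim is trivial.
Otherwise, $[Y,Y+\Delta)$ contains an aligned block of $M^e$ rows.
On this block, $\lfloor M^e|c_j|\rfloor$ takes each value in $[0,M^e)$ once.
The rows for an aligned group of four such values differ only in $d_{j+e}$, so two of them have $c_j=|c_j|$.
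Hence every real interval of length $8/M^e$ between $0$ and $1$ contains the value $c_j$ of a row in the block.

For $s<s'$, the set $Z_{s'}\setminus Z_s$ consists of all rows with $c_j$ in a closed interval between $0$ and $1$ of length at least $(s'-s-1)/R$.
So the nondecreasing count $|Z_s\cap[Y,Y+\Delta)|$ grows whenever $s$ grows by $8R/M^e+1$.
By~\eqref{eq:span}, $P$ allows only five values of this count.
The claim follows.

Given the scale and $s$, the first element of $P$ allows at most three values of $X$.
Each resulting line has at least $16R$ elements, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}(a)]
View every computed number as a formal sum of input weights, and ignore additions of zero.
By linear independence, the answer for a line $C$ contains each element of $C$ once and no other element.
A query with at most $t$ additions therefore uses stored numbers whose sets of summands $P_1,\dots,P_q$ partition $C$, with $q\leq t+1$.
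Here $t\leq n^{1/2-\eps}$ and $|C|\geq16n^{(1-\eps)/2}$, so $|C|/(t+1)=\Omega(n^{\eps/2})$.

For large $n$, the sets $P_i$ of size at least $200$ cover at least half of $C$.
Let $C$ charge $|P_i|/|C|$ to each corresponding stored number.
The total charge over all lines is $\Omega(n\log n)$.
Each number receives $O(1)$ by Lemma~\ref{lem:load}, which proves the space bound.

Now unfold each $P_i$ into the binary tree of preprocessing additions that produced it.
No addition occurs twice in these $q$ trees, since no element does.
Summing the number of summands over all internal nodes gives the total leaf depth.
By convexity, this is at least
\[
\sum_i|P_i|\log|P_i|\geq|C|\log\frac{|C|}{t+1}=\Omega(|C|\log n).
\]
Nodes with fewer than $200$ summands contribute at most $200|C|$.
Let $C$ charge $|P|/|C|$ to each other addition, where $P$ is its set of summands.
Every line charges $\Omega(\log n)$, and every addition receives $O(1)$ by Lemma~\ref{lem:load}.
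Hence there are $\Omega(n\log^2 n)$ additions.

For a Las Vegas structure, Markov's inequality shows that, with probability at least $1/2$, at least half of the hard queries use at most $4t$ additions.
The same argument applies to those queries.
\end{proof}

\subsection{Cell probes}

Let $\sigma$ be a permutation of $[0,m)$, where $m=2^h$.
A \emph{dominance count} asks for the number of $x<i$ with $\sigma(x)<y$.
P\u{a}tra\c{s}cu~\cite{Pat11} proves, through butterfly reachability, that $S$ cells of $\omega$ bits force $\Omega(\log m/\log(S\omega/m))$ probes for this query.
We encode a descent in the wavelet tree~\cite{GGV03} of $\sigma$ as an optimal subsequence.

\begin{proof}[Proof of Theorem~\ref{thm:probe}]
Consider the binary tree of dyadic intervals of $[0,m)$.
Let $\hat v$ be the parent of $v$.
We treat the root as a right child and as its own parent.
Put $\rk_v(i)=|\{x<i\mid\sigma(x)\in v\}|$.

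We first define a layered graph.
The first layer consists of \emph{sources} $0,\dots,m$, and the last of \emph{sinks} $0,\dots,m-1$.
Between them is one layer for each depth $t\in[0,h]$.
It consists of the pairs $(v,j)$ with $v$ at depth $t$ and $0\leq j\leq|\hat v|$, in lexicographic order.
The number $j=\rk_{\hat v}(i)$ determines $\rk_v(i)$; call it $\phi_v(j)$.
This function increases by zero or one at each step.
Source $i$ has edges to $(\text{root},j)$ for $j\leq i$.
If $v$ has children $v_0,v_1$, then $(v,j)$ has edges to all vertices from $(v_0,\phi_v(j))$ to $(v_1,\phi_v(j))$.
A vertex $(\{y'\},j)$ has edges to all sinks $y''\leq y'$.
There are $n=\Theta(m\log m)$ vertices.

The out-neighbours of each vertex $u$ other than a sink form a nonempty interval $[\alpha(u),\beta(u)]$, with $\alpha,\beta$ nondecreasing along the layer.
Place the layers in the plane one after another, each with increasing first and decreasing second coordinates.
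By monotonicity, we can choose distinct coordinates so that a vertex $z$ of the next layer is right of $u$ exactly when $z\geq\alpha(u)$, and higher than $u$ exactly when $z\leq\beta(u)$.
The sources can be placed left of all other points, and the sinks right of them.
For consecutive layers, $u\prec z$ now means that $uz$ is an edge.
Also $z\prec u$ is impossible, since $u$ precedes some point in the layer of $z$.
Thus the chains meeting every layer are exactly the source--sink paths.
Read the points from left to right as a sequence.
The query $[i,\,n-m+y+1)$ removes precisely the sources smaller than $i$ and the sinks larger than $y$.

Give source $i'$ the score $-2^{h+1}i'$.
Give $(v,j)$ at depth $t$ the score $2^{h-t}j$ if $v$ is a right child, and $-2^{h-t}j$ otherwise.
Fix a leaf, and let $g_t(j)$ be the best score of a path from $(v,j)$ to that leaf, where $v$ is its ancestor at depth $t$.
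We claim that $g_t(j+1)-g_t(j)$ has absolute value between $1$ and $2^{h-t+1}-1$, and is positive exactly when $v$ is a right child.
This is clear for $t=h$.
If it holds for $t+1$, then the best edge from $(v,j)$ goes to index $\phi_v(j)$ in either child.
Hence $g_t(j)=\pm2^{h-t}j+g_{t+1}(\phi_v(j))$, and the claim follows.
The same estimate shows that the smallest available source is best.
So the unique best path to the leaf starts at source $i$ and visits the vertices $(v,\rk_{\hat v}(i))$.

Path scores so far have absolute value at most $4m^2$.
Add $-9m^2y'$ at the vertices of leaf $\{y'\}$, and give sink $y''$ the score $18m^2y''$.
Since $y''\leq\min\{y,y'\}$, the unique best path now has $y'=y''=y$.
Multiply all scores by $m$, and add the bonus $j-\phi_v(j)$ at $(v,j)$ whenever $v$ is a right child.
The bonuses on any path total less than $m$, so the best path is unchanged.
On that path, they sum to the dominance count for $(i,y)$.

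Finally, add one multiple of $m$ to every vertex, large enough that all weights are positive and an optimal chain meets every layer.
A polynomial in $m$ suffices.
The value of the query modulo $m$ is the dominance count.
With $\omega=O(\log n)$, we have $S\omega/m=O(S\log^2n/n)$, and the bound follows.
\end{proof}

\section*{AI Assistance Disclosure}
An AI system (Claude, Anthropic) developed the proofs and wrote this manuscript.
The algorithms have not been implemented.

\end{document}
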